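\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rq}[thm]{Remark}
\newcommand{\Cc}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of quantitative uniqueness for Schr\"odinger operators with $\mathcal{C}^1$ potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bakri's sharp bound on the vanishing order of solutions to $\Delta u=Wu$ on a compact manifold, and the doubling inequality behind it, are proved here from the classical frequency function alone. The frequency is used only at radii where the $L^2$ mass of the solution grows quickly, and there the error due to the potential is small. No Carleman estimate, weight or additional variable is needed.
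\end{abstract}

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n$. We consider non-trivial solutions of
\begin{equation}\label{sc}
\Delta u=Wu\qquad\text{on }M,
\end{equation}
where $W\in\Cc^1(M)$, and we put
\[
\|W\|_{\Cc^1}=\|W\|_\infty+\|\nabla W\|_\infty,\qquad \lambda=1+\sqrt{\|W\|_{\Cc^1}}.
\]
As in \cite{B}, functions are real-valued. (For a complex solution, apply the results to its real and imaginary parts.) The vanishing order of $u$ at $x_0$ is the supremum of the $k\ge0$ such that $u=O(d(x_0,\cdot)^k)$ near $x_0$.

For eigenfunctions, that is, for constant $W$, Donnelly and Fefferman \cite{DF} bounded this order by $C\lambda$. Kukavica \cite{K1} obtained $C\lambda^2$ for every $\Cc^1$ potential. The sharp result, of which this note gives a simpler proof, is due to Bakri.

\begin{thm}[Bakri \cite{B}]\label{van}
There are constants $C_1,C_2>0$, depending only on $(M,g)$, such that at each point of $M$ every non-trivial solution of \eqref{sc} has vanishing order less than
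\[
C_1\sqrt{\|W\|_{\Cc^1}}+C_2 .
\]
\end{thm}

We also recover the stronger statement of \cite{B}, the doubling inequality
\[
\|u\|_{L^2(B_{2r}(x_0))}\le e^{C_1\sqrt{\|W\|_{\Cc^1}}+C_2}\,\|u\|_{L^2(B_r(x_0))}
\]
for all centres and all radii (Theorem \ref{dor}). The square root cannot be improved: on $\mathbb S^n$, $n\geq2$, the function $\mathrm{Re}\,(x_1+ix_2)^k$ has zeros of order $k$ and solves \eqref{sc} with $W=-k(k+n-1)$.

Earlier proofs of bounds of this kind follow three routes. Bakri, extending the method of \cite{DF}, proves a Carleman estimate with a singular convexified weight and applies it twice, with cut-off functions and interior gradient estimates. Zhu \cite{Z}, in Euclidean space, uses a frequency function with the weight $(r^2-|x|^2)^\alpha$ of Kukavica \cite{K2}. He then removes the weight and optimises in $\alpha$ to get a three balls inequality; see \cite{BG,D} for variable coefficients. Liu, Tian and Yang \cite{LTY}, in Euclidean domains, add a variable. They apply a weighted frequency to $u(x)\exp(t\|W\|_{W^{1,\infty}}^{1/2})$ and return to $u$ through local $L^\infty$ estimates.

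The unweighted frequency of Almgren \cite{A} and Garofalo--Lin \cite{GL1,GL2} is simpler than these tools. In \cite{K1} it led only to $C\lambda^2$, and its limitations are the reason given in \cite{Z} for introducing a weight. We show that it does give the sharp bound. The potential enters the derivative of the frequency through the error
\[
\lambda^2\,\frac{V(r)}{rV'(r)},\qquad\text{where } V(r)=\int_{B_r}u^2 .
\]
Our goal is $rV'\le C\lambda V$. So only the radii with $rV'>\lambda V$ need attention, and at those radii the error is at most $\lambda$. Since we estimate $V$ itself, there are no norms to convert afterwards. The only fact taken from elliptic theory is that solutions of \eqref{sc} are $\Cc^2$. In particular, unique continuation is not assumed.

The computation of the derivative of the frequency is classical \cite{GL1,GL2,K1}, and so is the chain of balls \cite{DF,B}. The device of arguing on the component intervals of an open set of radii goes back to \cite{GL2}, where the set is defined by the size of the frequency. Our contribution is to use the set $\{rV'>\tau V\}$ with $\tau\ge\lambda$, and to exploit both ends of each of its components. This is Step 2 in the proof of Theorem \ref{loc}.

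Section 2 contains this local estimate. In Section 3 we carry it across $M$ and obtain the doubling inequality and Theorem \ref{van}.

\section{Frequency estimates}

Fix $R_0\in(0,1]$ smaller than the injectivity radius of $M$. Given $x_0\in M$, let $B_r$ and $S_r$ be the geodesic ball and sphere with centre $x_0$ and radius $r$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $(M,g)$ and may change from line to line.

\begin{thm}\label{loc}
There is a constant $A\ge1$, depending only on $(M,g)$, with the following property. Let $u$ solve \eqref{sc}, let $V(r)=\int_{B_r}u^2$, and let $\tau\ge\lambda$ and $0<R\le R_0$. If $RV'(R)\le\tau V(R)$, then
\[
rV'(r)\le A\tau V(r)\qquad\text{for all }0<r\le R.
\]
\end{thm}

\begin{proof}
Let $X=\frac12\nabla d(x_0,\cdot)^2$, and write $Xf=\langle X,\nabla f\rangle$. For $r\le R_0$ we have $X=r\nu$ on $S_r$, where $\nu$ is the outer unit normal. In normal coordinates $X=x^i\partial_i$, so $\nabla_jX^i=\delta^i_j+\Gamma^i_{jk}x^k$. Hence, uniformly in $x_0$ by compactness,
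\begin{equation}\label{X}
\nabla X=\mathrm{Id}+O(r),\qquad \dv X=n+O(r)\qquad\text{on }\overline{B_r}.
\end{equation}
For $0<r\le R_0$ set
\[
H(r)=r\int_{S_r}u^2=rV'(r),\qquad D(r)=r\int_{S_r}u\,Xu,\qquad J(r)=r\int_{S_r}(Xu)^2 .
\]
These functions are $\Cc^1$, and $H$ and $V$ extend continuously by $0$ to $r=0$. The frequency is $N=D/H$, defined wherever $H>0$.

\medskip
\noindent\emph{Step 1: the classical computation.}
By the divergence theorem, $H=\int_{B_r}(2u\,Xu+u^2\dv X)$. Differentiating and using \eqref{X}, we get
\begin{equation}\label{H}
rH'=2D+nH+O(rH).
\end{equation}
Let $E=|\nabla u|^2+Wu^2$. By \eqref{sc}, $E=\dv(u\nabla u)$, so $D=r^2\int_{B_r}E$. As $|W|\le\lambda^2$ and $r\le1$, this gives
\begin{equation}\label{grad}
0\le r^2\int_{B_r}|\nabla u|^2\le D+\lambda^2V .
\end{equation}
Next, by \eqref{sc} again,
\begin{align*}
\dv(EX)&=E\dv X+2\nabla^2u(X,\nabla u)+2Wu\,Xu+(XW)u^2,\\
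\dv\big((Xu)\nabla u\big)&=\langle\nabla_{\nabla u}X,\nabla u\rangle+\nabla^2u(X,\nabla u)+Wu\,Xu .
\end{align*}
Subtracting twice the second line from the first yields Rellich's identity. By \eqref{X} and $|W|+|XW|\le\lambda^2$, on $B_r$ it reads
\begin{align*}
\dv\big(EX-2(Xu)\nabla u\big)&=E\dv X-2\langle\nabla_{\nabla u}X,\nabla u\rangle+(XW)u^2\\
&=(n-2)E+O\big(r|\nabla u|^2+\lambda^2u^2\big).
\end{align*}
Integrate over $B_r$, multiply by $r^2$ and use \eqref{grad}:
\[
r^3\int_{S_r}E-2J=(n-2)D+O\big(r|D|+r\lambda^2V\big).
\]
Since $rD'=2D+r^3\int_{S_r}E$, it follows that
\begin{equation}\label{D}
rD'=2J+nD+O\big(r|D|+r\lambda^2V\big).
\end{equation}
The Cauchy--Schwarz inequality gives $D^2\le HJ$. Thus, wherever $H>0$, \eqref{H} and \eqref{D} imply
\begin{equation}\label{N}
N'=\frac{2(HJ-D^2)}{rH^2}+O\Big(|N|+\lambda^2\frac VH\Big)\ \ge\ -C\Big(|N|+\lambda^2\frac VH\Big).
\end{equation}

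\medskip
\noindent\emph{Step 2: the radii of fast growth.}
We must show that $H\le A\tau V$ on $(0,R]$, and only the radii where $H>\tau V$ are in question. The continuous function $H-\tau V$ vanishes at $0$ and is non-positive at $R$. So each such radius lies in an interval $(a,b)$, with $0\le a<b\le R$, such that
\[
H>\tau V\ \text{ on }(a,b),\qquad H=\tau V\ \text{ at $a$ and at $b$}.
\]
Then $H>0$ on $(a,b)$, hence $V(b)>0$ and $H(b)>0$. Therefore $N$ is defined on $(a,b]$, and on this interval
\[
\lambda^2\frac VH\le\frac{\lambda^2}{\tau}\le\tau .
\]
By \eqref{grad} we have $N\ge-\tau$ there, so $|N|\le N+2\tau$. Now \eqref{N} gives $N'\ge-C(N+3\tau)$, that is,
\begin{equation}\label{mon}
e^{Cr}(N+3\tau)\quad\text{is non-decreasing on }(a,b].
\end{equation}

At the right endpoint, $(H-\tau V)'(b)\le0$. This means $bH'(b)\le\tau H(b)$, so $2N(b)\le\tau+C$ by \eqref{H}. Since $\tau\ge1$ and $b\le1$, \eqref{mon} shows that $N\le C\tau$ throughout $(a,b]$. By \eqref{H} once more, there is $A\geq1$, depending only on $(M,g)$, such that
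\[
H'\le A\tau\,\frac Hr=A\tau V'\qquad\text{on }(a,b].
\]
Thus $H-A\tau V$ is non-increasing on $[a,b]$. At the left endpoint it equals $(1-A)\tau V(a)\le0$. Hence $H\le A\tau V$ on $[a,b]$.
\end{proof}

\section{Doubling inequality}

In this section $u$ is a non-trivial solution of \eqref{sc}, normalised by $\int_Mu^2=1$. We write $V_x(r)=\int_{B_r(x)}u^2$ and $\rho=R_0/3$. The following integrated form of Theorem \ref{loc} takes the place of the usual three balls inequality.

\begin{prop}\label{growth}
Let $x\in M$ and $\tau\ge\lambda$. If $V_x(\rho)\ge e^{-\tau}$, then
\begin{equation}\label{pow}
V_x(r)\ge(r/s)^{A\tau}\,V_x(s)\qquad\text{for }0<r\le s\le\rho .
\end{equation}
In particular, $V_x(\rho/2)\ge e^{-(A+1)\tau}$.
\end{prop}

\begin{proof}
If $rV_x'>\tau V_x$ held throughout $[\rho,3\rho]$, we would have
\[
1\ge V_x(3\rho)\ge3^\tau V_x(\rho)\ge(3/e)^\tau>1 .
\]
So $RV_x'(R)\le\tau V_x(R)$ for some $R\in[\rho,3\rho]$. By Theorem \ref{loc}, the function $r^{-A\tau}V_x(r)$ is non-increasing on $(0,\rho]$, which is \eqref{pow}. For the last assertion take $r=\rho/2$ and $s=\rho$.
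\end{proof}

\begin{thm}[Doubling estimate, \cite{B}]\label{dor}
There is a constant $C$, depending only on $(M,g)$, such that for all $x\in M$ and all $r>0$,
\[
\|u\|_{L^2(B_{2r}(x))}\le e^{C\left(1+\sqrt{\|W\|_{\Cc^1}}\right)}\,\|u\|_{L^2(B_r(x))} .
\]
\end{thm}

To prove it, we check along a chain of balls that Proposition \ref{growth} applies at every point, with $\tau$ a fixed multiple of $\lambda$.

\begin{prop}\label{chain}
There is a constant $K\ge1$, depending only on $(M,g)$, such that $V_x(\rho)\ge e^{-K\lambda}$ for all $x\in M$.
\end{prop}

\begin{proof}
Fix a cover of $M$ by $p$ balls of radius $\rho$, and an integer $m\ge2\,\mathrm{diam}(M)/\rho$. The centre $y_0$ of one of these balls satisfies $V_{y_0}(\rho)\ge1/p\ge e^{-p\lambda}$. On a minimising geodesic from $y_0$ to $x$, choose points $y_1,\dots,y_m=x$ with $d(y_i,y_{i+1})\le\rho/2$ for $0\le i<m$. Then $V_{y_{i+1}}(\rho)\ge V_{y_i}(\rho/2)$. By induction, the last assertion of Proposition \ref{growth} gives
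\[
V_{y_i}(\rho)\ge\exp\big(-(A+1)^i\,p\lambda\big),\qquad 0\le i\le m .
\]
Take $K=(A+1)^mp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dor}]
By Proposition \ref{chain}, we may apply Proposition \ref{growth} at $x$ with $\tau=K\lambda$. For $r\le\rho/2$ it gives $V_x(2r)\le2^{AK\lambda}V_x(r)$. For $r\ge\rho/2$ it gives
\[
V_x(2r)\le1\le e^{(A+1)K\lambda}\,V_x(\rho/2)\le e^{(A+1)K\lambda}\,V_x(r).
\]
The theorem follows with $C=(A+1)K/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
By Proposition \ref{chain} and \eqref{pow},
\[
V_x(r)\ge e^{-K\lambda}(r/\rho)^{AK\lambda}\qquad\text{for }0<r\le\rho .
\]
If $|u|$ is bounded near $x$ by a multiple of $d(x,\cdot)^k$, then $V_x(r)$ is bounded by a multiple of $r^{2k+n}$ for small $r$. Letting $r\to0$ gives $2k+n\le AK\lambda$. The vanishing order at $x$ is therefore less than $\frac{AK}{2}\big(1+\sqrt{\|W\|_{\Cc^1}}\big)$.
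\end{proof}

\end{document}
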